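# The subelliptic strong comparison principle from one test function

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the strong comparison principle of Capogna and Zhou for $p$-Laplace type equations built on Hörmander vector fields. A single estimate shows that, near a contact point, the contact set has positive measure and its indicator function is constant. No barrier, Hopf lemma, weak comparison principle, propagation theorem or Harnack inequality is used. Both solutions need only be $C^1$, and the right-hand side need not be monotone.

## 1. The theorem

Let $\Omega\subset\mathbb R^n$ be open and connected. Let $X_1,\dots,X_m$ be smooth vector fields satisfying Hörmander's condition: together with their iterated brackets, they span $\mathbb R^n$ at every point of $\Omega$. Write $Xu=(X_1u,\dots,X_mu)$ and consider

$$\sum_{j=1}^m X_j^*\big(A_j(Xu)\big)=f(x,u). \tag{1}$$

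Here $A:\mathbb R^m\to\mathbb R^m$ is continuous, and its weak derivative satisfies

$$DA(\xi)\zeta\cdot\zeta\ge\beta(\kappa+|\xi|)^{p-2}|\zeta|^2,\qquad |DA(\xi)|\le\gamma(\kappa+|\xi|)^{p-2} \tag{2}$$

for a.e. $\xi$ and all $\zeta$, with $p>1$, $\beta,\gamma>0$ and $\kappa\ge0$. The $p$-Laplacian is the case $A(\xi)=|\xi|^{p-2}\xi$.

A function $u\in C^1(\Omega)$ with $f(\cdot,u)\in L^1_{\rm loc}$ is a *weak supersolution* of (1) if

$$\int A(Xu)\cdot X\varphi\ge\int f(x,u)\varphi\qquad\text{for all }0\le\varphi\in C_c^\infty(\Omega).$$

A *weak subsolution* satisfies the reverse inequality.

**Theorem.** *Let $u_1\in C^1(\Omega)$ be a weak supersolution and $u_2\in C^1(\Omega)$ a weak subsolution of (1), with $u_1\ge u_2$. Assume that*

* *(a) $\kappa+|Xu_2|>0$ at every point where $u_1=u_2$;*
* *(b) there are $L,\epsilon_0>0$ such that $f(x,u_2(x)+\epsilon)-f(x,u_2(x))\ge-L\epsilon$ for all $x\in\Omega$ and $0\le\epsilon\le\epsilon_0$.*

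*Then either $u_1\equiv u_2$ or $u_1>u_2$ throughout $\Omega$.*

This contains the main theorem of Capogna and Zhou [6, Theorem 1]. There $u_1\in C^1(\overline\Omega)$ and $u_2\in C^2(\overline\Omega)$ are solutions, $|Xu_2|\ge\delta>0$, $\partial_uf\le0$, and the bound in (b) is two-sided.

## 2. Earlier proofs and what is new

**The barrier route.** Capogna and Zhou extend a Euclidean result of Tolksdorf [16]. They prove a weak comparison principle, perturb $u_2$ by an exponential barrier, and derive a Hopf lemma from a second-order expansion of the operator. They then invoke two theorems of Bony [3]: tangent vector fields leave a closed set invariant, and tangency passes to brackets. The expansion uses second derivatives of $u_2$ and smoothness of $A$ away from the origin.

Cheng, Chiu, Hwang and Yang [7] treat smooth solutions by reduction to Bony's maximum principle. Bardi and Goffi [2] obtain related results for viscosity solutions, using barriers, an invariance theorem and the Chow–Rashevskii theorem.

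**The Harnack route.** In Euclidean space, strong comparison away from critical points also follows from a weak Harnack inequality for $u_1-u_2$; see Damascelli [9]. One can argue in the same way here, using the subelliptic Harnack theory of [5]. That theory rests on the ball estimates of Nagel, Stein and Wainger [13], Jerison's Poincaré inequality [10], a Sobolev inequality at every scale, and Moser's iteration [14].

**What is new.** Our contribution is a proof that needs neither body of theory. The equation is tested once, giving estimate (5) below, and that estimate yields both halves of the argument. Everything takes place in one fixed Euclidean ball. The weaker hypotheses are a by-product, and would also be accessible by the Harnack route.

The only auxiliary result is the following crude inequality, which we prove from scratch in Section 4. Any exponent $\theta>0$ suffices, so no Carnot–Carathéodory geometry is needed. We write $|E|$ for Lebesgue measure and $\|\cdot\|_1$ for the norm of $L^1(\mathbb R^n)$.

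**Lemma.** *Every point of $\Omega$ has a neighbourhood $U\Subset\Omega$ and constants $C,\theta>0$ such that*

$$\|v\|_1\le C\,|\{v\ne0\}|^{\theta}\,\|Xv\|_1$$

*for every Lipschitz function $v$ on $\mathbb R^n$ that vanishes outside $U$.*

**Credit for the ingredients.** The truncation and the differential inequality in Step 2 are classical devices from $L^\infty$ estimates [11, 15]. Step 3 takes the place of the usual combination of a logarithmic estimate and a Poincaré inequality, as in [4, 14]. See [1, §3.1] for Euclidean strong maximum principles in divergence form, including a proof that avoids the Harnack inequality.

The Lemma is a weak form of known Sobolev inequalities. Its proof combines the standard commutators of flows [13] with an averaging argument in the style of [8]. Integrating along these commutators to obtain subelliptic estimates is an idea of Lanconelli, developed by Montanari and Morbidelli [12].

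## 3. Proof of the theorem

Put $w=u_1-u_2\ge0$ and $F=\{w=0\}$. Since $F$ is closed in the connected set $\Omega$, it suffices to show that $F$ is open. Fix a point of $F$ and take it as the origin.

Every point of $F$ is a minimum of $w$, so $Xw=0$ on $F$. In particular $Xu_1(0)=Xu_2(0)=:\xi_0$. By (a), the weight $(\kappa+|\xi|)^{p-2}$ lies between two positive constants on a small ball about $\xi_0$. Choose a neighbourhood $N$ of $0$ on which $Xu_1$ and $Xu_2$ take values in that ball and $w\le\epsilon_0$.

Set $V=A(Xu_1)-A(Xu_2)$. Integrating (2) along segments in the ball (mollify $A$ first if it is not $C^1$) gives constants $\lambda,\Lambda>0$ with

$$V\cdot Xw\ge\lambda|Xw|^2,\qquad |V|\le\Lambda|Xw|\qquad\text{in }N. \tag{3}$$

Subtracting the two weak inequalities and using (b) gives

$$\int\big(V\cdot X\varphi+Lw\varphi\big)\ge0 \tag{4}$$

for $0\le\varphi\in C_c^\infty(N)$. By mollification, (4) holds for all Lipschitz $\varphi\ge0$ with compact support in $N$.

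Let $U$ be the neighbourhood of $0$ given by the Lemma. Fix a ball $B=\{|x|<R\}$ with $\overline B\subset N\cap U$, and put

$$\eta=1-|x|^2/R^2,\qquad M=\sup_B|X\eta|.$$

For $k>0$ and $0\le t<1$, define

$$E_{k,t}=\Big\{x\in B:\ \eta-\frac wk>t\Big\},\qquad v_{k,t}=\Big(\eta-\frac wk-t\Big)\mathbf 1_{E_{k,t}}.$$

Since $\eta-w/k\le0$ on $\partial B$, the function $v_{k,t}$ is Lipschitz on $\mathbb R^n$. It satisfies $0\le v_{k,t}\le1$, and

$$Xv_{k,t}=\Big(X\eta-\frac{Xw}k\Big)\mathbf 1_{E_{k,t}}\quad\text{a.e.}$$

As $k\downarrow0$, the sets $E_{k,0}=\{x\in B: w<k\eta\}$ decrease to $F\cap B$. All constants below are positive and independent of $k$ and $t$.

**Step 1. The estimate.** Write $q=|Xw|/k$. On $E_{k,t}$ we have $w<k$, so (3) gives

$$\frac1k\big(V\cdot Xv_{k,t}+Lwv_{k,t}\big)\le\Lambda Mq-\lambda q^2+L\le C-q.$$

On $F$, both the left-hand side and $q$ vanish. Hence (4) with $\varphi=v_{k,t}$ gives $0\le\int_{E_{k,t}\setminus F}(C-q)$, that is,

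$$\boxed{\ \int_{E_{k,t}}\frac{|Xw|}{k}\le C\,|E_{k,t}\setminus F|.\ } \tag{5}$$

**Step 2. The set $F\cap B$ has positive measure.** Fix $k$ and let

$$g(t)=\|v_{k,t}\|_1=\int_t^1|E_{k,\tau}|\,d\tau.$$

This function is Lipschitz. It is positive on $[0,1)$, because $w(0)=0$ makes each $E_{k,\tau}$ with $\tau<1$ a neighbourhood of $0$.

By (5), $\|Xv_{k,t}\|_1\le C|E_{k,t}|$. The Lemma therefore gives

$$g(t)\le C|E_{k,t}|^{1+\theta}=C\big(-g'(t)\big)^{1+\theta}\quad\text{for a.e. }t\in(0,1).$$

Equivalently, $\big(g^{\theta/(1+\theta)}\big)'\le-c$ a.e. Integrating over $(0,1)$ gives $g(0)\ge c'$. Thus $|E_{k,0}|\ge g(0)\ge c'$ for every $k$, and letting $k\downarrow0$ gives $|F\cap B|\ge c'>0$.

**Step 3. The indicator $\chi$ of $F\cap B$ is a.e. constant in $B$.** Take $t=0$ and let $k\downarrow0$. The right-hand side of (5) tends to $0$. Together with dominated convergence, this gives

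$$v_{k,0}\to\eta\chi,\qquad Xv_{k,0}\to\chi\,X\eta\qquad\text{in }L^1(B).$$

Hence $X_j(\eta\chi)=\chi X_j\eta$ as distributions in $B$. Since $\eta$ is smooth and positive in $B$, the product rule gives $X_j\chi=0$ for every $j$.

A distribution annihilated by two smooth vector fields $Y,Z$ is annihilated by $[Y,Z]=YZ-ZY$. So all iterated brackets annihilate $\chi$. By Hörmander's condition, each $\partial/\partial x_i$ is locally a linear combination of the $X_j$ and their brackets, with smooth coefficients. Therefore $\nabla\chi=0$, and $\chi$ is a.e. constant in $B$.

By Step 2 the constant is $1$. So $w=0$ a.e. in $B$, and by continuity $B\subset F$. Thus $F$ is open. $\qquad\blacksquare$

## 4. Proof of the lemma

The idea is that short flows of the $X_j$ carry most points of a small set out of that set.

Take the given point as the origin. Multiply the $X_j$ by a compactly supported cutoff equal to $1$ near $0$; we will choose $U$ inside the region where it equals $1$. The flows $e^{tX_j}$ are then globally defined, and for $|t|\le1$ their Jacobians lie between two positive constants.

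**Moving in the direction of a bracket.** We claim that for each bracket $Y$ of length $a\ge1$ there is a fixed finite composition $P_t$ of maps $e^{\pm tX_j}$ such that

$$P_t(x)=x+t^aY_t(x),\qquad Y_t(x)\text{ smooth in }(t,x),\qquad Y_0=Y. \tag{6}$$

For $Y=X_j$, take $P_t=e^{tX_j}$. Suppose that $P_t=\mathrm{id}+t^aY_t$ and $Q_t=\mathrm{id}+t^bZ_t$ correspond to $Y$ and $Z$. Then

$$\begin{aligned}Q_t\circ P_t-P_t\circ Q_t&=t^b(Z_t\circ P_t-Z_t)-t^a(Y_t\circ Q_t-Y_t)\\&=t^{a+b}[Y,Z]+O(t^{a+b+1}).\end{aligned}$$

Composing on the right with $(P_t\circ Q_t)^{-1}=\mathrm{id}+O(t)$ gives

$$Q_t\circ P_t\circ Q_t^{-1}\circ P_t^{-1}=\mathrm{id}+t^{a+b}[Y,Z]+O(t^{a+b+1}).$$

By Taylor's formula this has the form (6) for $[Y,Z]$, and the claim follows by induction.

By (6), the map $(\sigma,x)\mapsto P_{\sigma^{1/a}}(x)$ is $C^1$ on $[0,1]\times\mathbb R^n$. Indeed, its $\sigma$-derivative is $Y_t+(t/a)\,\partial_tY_t$ at $t=\sigma^{1/a}$, which is continuous and equals $Y$ at $\sigma=0$.

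**Moving in all directions.** Choose $n$ brackets that are linearly independent at $0$, with lengths $a_1,\dots,a_n\le\ell$ and corresponding maps $P^1_t,\dots,P^n_t$. After a linear change of coordinates, their values at $0$ are the standard basis. For $s\in[0,1]^n$, set

$$\Psi_s=P^1_{s_1^{1/a_1}}\circ\dots\circ P^n_{s_n^{1/a_n}}.$$

Then $\Psi_s(x)$ is $C^1$ in $(s,x)$, and $D_s\Psi=I$ at $(s,x)=(0,0)$. Choose $r_0\in(0,1]$ and a neighbourhood $U$ of $0$ such that $\|D_s\Psi-I\|\le\frac12$ on $[0,r_0]^n\times U$. Shrink $U$ so that $4|U|^{1/n}\le r_0$.

Let $0<r\le r_0$. For $x\in U$, the bound on $D_s\Psi-I$ makes $s\mapsto\Psi_s(x)$ injective on the convex set $[0,r]^n$, with Jacobian at least $2^{-n}$. Hence

$$\int_{[0,r]^n}|v(\Psi_s(x))|\,ds\le2^n\|v\|_1\qquad(x\in U). \tag{7}$$

Next, integrating $X_jv$ along the flow and changing variables gives $\|v\circ e^{tX_j}-v\|_1\le C|t|\,\|Xv\|_1$ for $|t|\le1$. This is immediate for $v\in C^1_c$, and follows for our Lipschitz $v$ by mollification. For $s\in[0,r]^n$, the map $\Psi_s$ is a composition of a fixed number of such flows, each with $|t|\le r^{1/\ell}$. Telescoping, and using the Jacobian bounds again, gives

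$$\|v\circ\Psi_s-v\|_1\le Cr^{1/\ell}\|Xv\|_1\qquad(s\in[0,r]^n). \tag{8}$$

**Averaging.** Let $E=\{v\neq0\}\subset U$; we may assume $|E|>0$. Integrate the inequality $|v|\le|v-v\circ\Psi_s|+|v\circ\Psi_s|$ over $E$, and average over $s\in[0,r]^n$. By (7) and (8),

$$\|v\|_1\le Cr^{1/\ell}\|Xv\|_1+(2/r)^n|E|\,\|v\|_1.$$

Take $r=4|E|^{1/n}\le r_0$. The last term is then at most $\frac12\|v\|_1$, and the Lemma follows with $\theta=1/(n\ell)$. $\qquad\blacksquare$

## 5. The other assertions of Capogna and Zhou

**Other volume forms.** Suppose $dx$ is replaced by $\rho\,dx$, with $\rho$ positive and continuous. Then (3) and (4) hold for $\rho V$ near the contact point, with different constants, and the rest is unchanged. Since the proof is local, it also applies on manifolds.

**The strong maximum principle** [6, Theorem 2]. Assume $A(0)=0$, as is implicit in the growth bound on $A$ used in [6]. Let $u\ge0$ be a $C^1$ weak supersolution of (1), and suppose $|f(x,z)|\le\bar C(\kappa+|z|)^{p-2}|z|$. Then $u\equiv0$ or $u>0$.

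For $\kappa>0$, this is the Theorem with $u_2=0$. For $\kappa=0$, put $w=u$ and $V=A(Xu)$. In place of (3) and (4) we have

$$V\cdot Xw\ge\lambda|Xw|^p,\qquad|V|\le\Lambda|Xw|^{p-1},\qquad\int\big(V\cdot X\varphi+\bar Cw^{p-1}\varphi\big)\ge0.$$

In Step 1, divide by $k^{p-1}$ instead of $k$. Since $p>1$, we have $\Lambda Mq^{p-1}-\lambda q^p+\bar C\le C-q$ for all $q\ge0$. So (5) holds again, and Steps 2 and 3 apply verbatim.
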